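\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\agl}{\widehat{\mathfrak{gl}}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\di}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
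\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Conductors at the critical level]
{On conductors of representations at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Central characters of the affine Kac--Moody algebra $\agl_n$ at the
critical level are differential operators of order $n$ on the
punctured disc. We prove that such an operator is the central
character of a nonzero module integrable over the mirabolic congruence
subgroup of level $m$ if and only if $m$ is at least the Artin
conductor of the associated connection. This is a geometric
counterpart of the conductor theorem of Jacquet, Piatetski-Shapiro and
Shalika, and it replaces an inequality of Kamgarpour by an exact
formula. The proof is based on the column-determinant of Chervov and
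Molev.
\end{abstract}

\maketitle

\section{Introduction}

Let $\agl_n$ be the affine Kac--Moody algebra associated with $\gl_n$.
By a theorem of Feigin and Frenkel~\cite{FF}, its central characters
at the critical level are the \emph{opers} on the punctured disc, that
is, the monic differential operators $L$ of order $n$ with
coefficients in $\CC((z))$. Frenkel and Gaitsgory~\cite{FG1} proposed
to regard the category of smooth modules with central character $L$ as
the representation of the loop group $GL_n((t))$ whose Langlands
parameter is the connection defined by $L$. The numerical invariants
of this category should then be computable from the connection.

Over a $p$-adic field, a basic invariant of an irreducible generic
representation of $GL_n$ is its conductor. Casselman~\cite{Cas} for
$n=2$, and Jacquet, Piatetski-Shapiro and Shalika~\cite{JPS} in
general, identified it with the least $m$ such that the mirabolic
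congruence subgroup $K_m$ fixes a nonzero vector. The local Langlands
correspondence takes this number to the Artin conductor of the
parameter. The Artin conductor also makes sense for an oper:
\begin{equation}\label{artin}
a(L)=\Irr(L)+n-h(L),
\end{equation}
where $\Irr(L)$ is the irregularity and $h(L)$ is the dimension of the
kernel of $L$ in $\CC((z))$.

Conductors in the geometric setting were introduced by
Kamgarpour~\cite{Kam}. Here $c(L)$ is the least $m$ for which there is
a nonzero $K_m$-integrable module with central character $L$. He used
the Segal--Sugawara vectors of Chervov and Molev~\cite{CM} to bound
$c(L)$ from below by the irregularity. A related inequality between
depth and slope is due to Chen and Kamgarpour~\cite{CK}. It is also
known that $c(L)=0$ precisely when the connection is trivial;
see~\cite{FG2}. To our knowledge, the value of $c(L)$ has not been
determined in general, nor has it been shown to depend only on the
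connection.

We prove that $c(L)=a(L)$ for all $n$ and all opers $L$. The idea
taken from~\cite{CM} is to treat the Sugawara operators together, as
the column-determinant of one Manin matrix which includes the
derivation. On a vector fixed by $K_m$, only the last column of this
matrix has poles. Expansion along that column gives exact pole bounds.
The vanishing of a determinant with two equal columns then gives the
equations of an apparent singularity. Both inequalities between $c(L)$
and $a(L)$ are obtained by letting apparent singularities run into the
origin.

Sugawara operators with moving singular points belong to the
factorization formalism of Beilinson and Drinfeld~\cite{BD}; see also
\cite{Ca}, \cite{FLMM}. Collisions of vector representations were used
for the Gaudin model by Mukhin, Tarasov and Varchenko~\cite{MTV}. We
derive the few facts of this kind that we need directly.

\section{Preliminaries on Sugawara operators and opers}

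\subsection{The column-determinant}

We put $\Oc=\CC[[z]]$, $\Kc=\CC((z))$ and $\di=d/dz$. By a
\emph{module} we mean a vector space $M$ with operators $e_{ij}[r]$,
where $1\leqslant i,j\leqslant n$ and $r\in\ZZ$, such that
\begin{equation}\label{comm}
\big[e_{ij}[r],e_{kl}[s]\big]
=\delta_{kj}e_{il}[r+s]-\delta_{il}e_{kj}[r+s]
+r\delta_{r,-s}(\delta_{ij}\delta_{kl}-n\delta_{kj}\delta_{il}),
\end{equation}
and every vector is killed by all $e_{ij}[r]$ with $r$ large. These
are the smooth $\agl_n$-modules of critical level in the normalization
of~\cite{CM}.

A \emph{field} is a linear map $M\to M((z))$. For $x\in\gl_n$ we have
the field $x(z)=x(z)_++x(z)_-$ with
\[
x(z)_+=\sum_{r\geqslant0}x[-r-1]z^r,\qquad
x(z)_-=\sum_{r\geqslant0}x[r]z^{-r-1}.
\]
Its normally ordered product with a field $b(z)$ is
\begin{equation}\label{normal}
{:}x(z)b(z){:}=x(z)_+b(z)+b(z)x(z)_-.
\end{equation}
If $X=\sum_kX_k(z)\di^k$ has fields as coefficients, set
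\[
A_{ij}*X=\delta_{ij}\,\di\circ X+\sum_k{:}e_{ij}(z)X_k(z){:}\,\di^k.
\]
The normally ordered column-determinant of the matrix
$[\delta_{ij}\di+e_{ij}(z)]$ is
\begin{equation}\label{defL}
\Lc=\sum_{\sigma\in\mathfrak S_n}\sgn\sigma\cdot
A_{\sigma(1)1}*\big(\cdots*(A_{\sigma(n)n}*1)\big).
\end{equation}
It will be important to place its coefficients to the \emph{right} of
the derivations:
\[
\Lc=\di^n+\di^{n-1}\circ V_1(z)+\dots+V_n(z),\qquad
V_l(z)=\sum_{r\in\ZZ}V_{l,r}z^r.
\]

\begin{thm}[{\cite[Theorem~3.1 and Section~5]{CM}}]\label{thm:CM}
On every module, the operators $V_{l,r}$ commute with all $e_{ij}[s]$.
\end{thm}

By construction the $V_{l,r}$ commute with homomorphisms of modules,
and hence with each other. We write opers in the same way,
\begin{equation}\label{oper}
L=\di^n+\di^{n-1}\circ v_1+\dots+v_n,\qquad
v_l=\sum_rv_{l,r}z^r\in\Kc.
\end{equation}
A module \emph{has central character} $L$ if each $V_{l,r}$ acts as
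$v_{l,r}$. For any module $M$ we denote by $M_L$ its largest quotient
with central character $L$.

For $k\in\ZZ$, replacing $e_{ii}[0]$ by $e_{ii}[0]+k$ for all $i$
preserves \eqref{comm}. We call this operation \emph{twisting}. It
replaces $\di$ by $\di+k/z$ in \eqref{defL}, so it changes a central
character $L$ into $z^{-k}Lz^k$.

Finally, consider the operators
$A^+_{ij}=\delta_{ij}\di+e_{ij}(z)_+$ on $M((z))$. They preserve
$M[[z]]$. The commutator
\[
[A^+_{ij},A^+_{kl}]=\delta_{ij}e_{kl}(z)'_+-\delta_{kl}e_{ij}(z)'_+
+\delta_{kj}e_{il}(z)'_+-\delta_{il}e_{kj}(z)'_+
\]
is symmetric in $i$ and $k$, which says that $A^+$ is a Manin matrix.
Let $C_i$ be $(-1)^{n-i}$ times the column-determinant of $A^+$ with
row $i$ and column $n$ removed. Column-determinants of Manin matrices
are alternating in the columns (see \cite{CF}, \cite[Section~4]{CM}),
so that
\begin{equation}\label{cramer}
\sum_{i=1}^nC_iA^+_{ij}=0\qquad\text{for } j<n.
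\end{equation}

\subsection{The Artin conductor}

Let $\Dc=\Kc[\di]$. A series, or a differential operator, will be
called \emph{regular} if it involves no negative powers of $z$. For an
operator this does not depend on the side on which the coefficients
are written. In particular, $Lz^m$ is regular if and only if all $v_l$
lie in $z^{-m}\Oc$.

For a nonzero $P=\sum p_i\di^i\in\Dc$ put
$\mu(P)=\max_i(i-\ord p_i)$. For all large $k$ the series $P(z^k)$ has
order $k-\mu(P)$, so that
\begin{equation}\label{mu}
P:z^k\Oc\to z^{k-\mu(P)}\Oc\quad\text{is bijective.}
\end{equation}
Hence $\mu$ is additive on products. The irregularity of an oper is
$\Irr(L)=\mu(L)-n$, and \eqref{artin} becomes $a(L)=\mu(L)-h(L)$.

We use the following standard facts on connections over $\Kc$; see
\cite{Mal} and \cite[Chapters~2 and~3]{PS}. Every connection has a
cyclic vector. The number $\Irr(L)$ depends only on the connection
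$\Dc/\Dc L$. It is additive in exact sequences and is unchanged by
duality. Every connection is a direct sum $\Ec'\oplus\Ec_u$, where
$\Ec'$ has no trivial subquotient and $\Ec_u$ is a direct sum of
Jordan blocks $\Dc/\Dc(z\di)^k$. For $\Dc/\Dc L$ the number of these
blocks is $h(L)$. Thus $a(L)$ is an invariant $a(\Ec)$ of the
connection, and dual connections have the same invariant. The dual of
$\Dc/\Dc L$ is $\Dc/\Dc L^\dagger$, where
\[
L^\dagger=\di^n-v_1\di^{n-1}+\dots+(-1)^nv_n.
\]

The first lemma is a version of Malgrange's index
computation~\cite{Mal}.

\begin{lem}\label{lem:index}
If $P=Lz^d$ is regular, then the kernel of $P$ on $\Kc/\Oc$ has
dimension at most $d-a(L)$.
\end{lem}

\begin{proof}
By \eqref{mu}, the index of $P$ on $\Oc$ is $\mu(P)=\mu(L)-d$. The
exact sequence
\[
0\to\ker(P|_\Oc)\to\ker(P|_\Kc)\to\ker(P|_{\Kc/\Oc})
\to\operatorname{coker}(P|_\Oc)
\]
bounds the dimension in question by $h(L)-\mu(P)=d-a(L)$.
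\end{proof}

\begin{lem}\label{lem:cyclic}
A connection $\Ec$ of rank $n$ has a cyclic vector $s_0$ such that
$z^{a(\Ec)}\di^ns_0$ lies in the $\Oc$-span of
$s_0,\di s_0,\dots,\di^{n-1}s_0$.
\end{lem}

\begin{proof}
Write $\Ec=\Ec'\oplus\Ec_u$. Let $\Ec'\cong\Dc/\Dc L'$ with $L'$ monic
of order $n'$. By the definition of $\mu$, the operator
$P'=z^{\Irr(\Ec)+n'}L'$ is regular. If the blocks of $\Ec_u$ have
sizes $k_1,\dots,k_h$, then $\Ec_u\cong\Dc/\Dc P_u$ for
\[
P_u=z^{-h}\prod_{j=1}^h(z\di-j+1)^{k_j}
=\prod_{j=1}^h(z\di+h-j+1)^{k_j-1}\cdot\di^h.
\]
The product $P'P_u$ is regular with leading coefficient $z^{a(\Ec)}$.
The connection $\Dc/\Dc P'P_u$ is an extension of $\Ec_u$ by $\Ec'$.
It splits by the decomposition recalled above, and we take the class
of $1$ for $s_0$.
\end{proof}

\section{Conductors for $\gl_n$}

Let $\xi_1,\dots,\xi_n$ be the standard basis of $\CC^n$. For
$m\geqslant0$ set
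\[
K_m=\{g\in GL_n(\CC[[t]])\ |\ g\,\xi_n\equiv\xi_n \bmod t^m\}.
\]
The group defined by the same condition on the last row is conjugate
to $K_m$ in $GL_n((t))$. Let $\kk_m\subset\gl_n[t]$ be the span of the
elements
\[
e_{ij}[r]\quad(j<n,\ r\geqslant0)\qquad\text{and}\qquad
e_{in}[r]\quad(r\geqslant m).
\]
A module is \emph{$K_m$-integrable} if it is a union of
finite-dimensional $\kk_m$-submodules which come from algebraic
representations of $K_m$. This property passes to subquotients. It is
preserved by twisting, which tensors the action of $K_m$ with a power
of the character $g\mapsto\det g(0)$.

\begin{thm}\label{thm:main}
Let $L$ be an oper of order $n$. A nonzero $K_m$-integrable module
with central character $L$ exists if and only if
\[
m\geqslant\Irr(L)+n-h(L).
\]
In other words, $c(L)=a(L)$.
\end{thm}

The proof is completed in Section~\ref{sec:proof}. Unlike in the
$p$-adic theory, an integrable module need not contain a fixed vector.
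Fixed vectors obey a different criterion, which is established in
Section~\ref{sec:fixed} and used in the proof of
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:fixed}
There exists a module with central character $L$ containing a nonzero
vector killed by $\kk_m$ if and only if $Lz^m$ is regular.
\end{thm}

\begin{example}
If $h(L)=0$, then $\mu(Lz^{a(L)})=0$, so $Lz^{a(L)}$ is regular and
fixed vectors appear exactly at level $c(L)$. This covers all
irreducible connections of rank $n\geqslant2$. For instance,
$L=\di^n-z^{-n-1}$ has irregularity $1$ and conductor $n+1$, the
conductor of a simple supercuspidal representation.

For $L=(\di+z^{-2})\di$ we have $\Irr(L)=h(L)=1$, so $c(L)=2$. Fixed
vectors first appear at level $3$.\qed
\end{example}

\begin{cor}
The number $c(L)$ depends only on the connection defined by $L$, and
it is the same for dual connections. Moreover,
$c(z^{-\alpha}Lz^\alpha)=\Irr(L)+n$ for all $\alpha\in\CC$ outside
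finitely many cosets of $\ZZ$.
\end{cor}

\begin{proof}
The first two assertions hold for $a(L)$. Conjugation by $z^\alpha$
preserves $\mu$. Also, $L$ has a nonzero solution in $z^\alpha\Kc$
only if its indicial polynomial has a root in $\alpha+\ZZ$.
\end{proof}

\begin{remark}
The $p$-adic theorem also asserts that the fixed vector at the level
of the conductor is unique up to a scalar. Its analogue would be the
uniqueness of a simple $K_{c(L)}$-integrable module with central
character $L$. We do not prove this.\qed
\end{remark}

\section{Fixed vectors and apparent singularities}\label{sec:fixed}

Everything in this section remains valid, with the same proofs, over
any field containing $\CC$.

\begin{lem}\label{lem:expand}
Suppose that $u\in M$ is killed by $\kk_m$. Then for every $f\in\Kc$,
\begin{equation}\label{expand}
(\Lc f)\,u=\sum_{i=1}^nC_i\big(\delta_{in}\di+e_{in}(z)\big)(fu).
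\end{equation}
Consequently, $V_l(z)u\in z^{-m}M[[z]]$ for all $l$.
\end{lem}

\begin{proof}
For $j<n$ we have $e_{ij}(z)_-u=0$, and so
$\big((A_{ij}*X)f\big)u=A^+_{ij}\big((Xf)u\big)$ for any $X$. Applying
this to the first $n-1$ factors in \eqref{defL} gives \eqref{expand}.
Since $e_{in}(z)u\in z^{-m}M[[z]]$ and the $C_i$ are regular, all
coefficients of $\Lc z^m$ send $u$ to $M[[z]]$.
\end{proof}

For a finite-dimensional algebraic representation $U$ of $K_m$, let
$\MM_m(U)$ be the module of critical level induced from the
$\kk_m$-module $U$. It is $K_m$-integrable. We write $\MM_m$ if $U$ is
trivial. Filter $\MM_m(U)$ by the number of generators $e_{ij}[r]$
applied to $U$. Then $\gr\MM_m(U)=S\ot U$, where $S$ is the polynomial
algebra in the coefficients of the series
\[
y_{ij}(z)=\sum_{r\geqslant0}y_{ij,r}z^r\quad(j<n),\qquad
y_{in}(z)=\sum_{r\geqslant-m}y_{in,r}z^r,
\]
and $y_{ij,r}$ is the symbol of $e_{ij}[-r-1]$. Let $p_l(Y)$ denote
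the sum of the principal $l\times l$ minors of a matrix $Y$, and write
\[
p_l\big([y_{ij}(z)]\big)=\sum_{r\geqslant-m}p_{l,r}z^r.
\]
By \eqref{defL}, the operator $V_{l,r}$ with $r\geqslant -m$ raises
the filtration by at most $l$, and its symbol is multiplication by
$p_{l,r}$.

For $m=0$ the next lemma is due to Eisenbud and Frenkel~\cite{EF}. The
use of antidiagonals of nested minors follows Knutson~\cite{Kn}.

\begin{lem}\label{lem:regular}
Any finite set of the polynomials $p_{l,r}$ with $r\geqslant-m$ is a
regular sequence in $S$.
\end{lem}

\begin{proof}
The polynomials are homogeneous of positive degree. It is therefore
enough to show that, for each $s$, those with $r<s-m$ define a variety
of codimension $ns$. They involve only the first $s$ coefficients of
each series $y_{ij}(z)$.

Put $\bar\imath=n+1-i$ and give $y_{ij,r}$ the weight
$(\bar\imath+\bar\jmath)^2$. A term of the principal minor with index
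set $I$, where $|I|=l$, has weight at least
\[
\frac1l\Big(2\sum_{i\in I}\bar\imath\Big)^2\geqslant l(l+1)^2.
\]
The weight equals $l(l+1)^2$ for just one term. Thus the component of
lowest weight of $p_{l,r}$ is the coefficient of $z^r$ in
\[
\prod_{\bar\imath+\bar\jmath=l+1}y_{ij}(z).
\]
Each product has exactly one factor from column $n$, and different
products involve disjoint sets of variables. The vanishing of the
first $s$ coefficients of a product defines a union of coordinate
subspaces of codimension $s$. So the lowest components define a
variety of codimension $ns$. Passing to an initial ideal preserves
dimension, and the lemma follows.
\end{proof}

We will use a standard property of modules with an exhaustive
filtration indexed by the nonnegative integers. Suppose that we are
given commuting operators such that any finite set of their symbols is
a regular sequence on the graded module. Then taking the quotient by
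the images of the operators commutes with $\gr$. For one operator this
is immediate from the injectivity of its symbol; the general case
follows by induction and a direct limit. Hence, for arbitrary scalars
$v_{l,r}$,
\begin{equation}\label{grquot}
\gr\Big(\MM_m(U)\Big/\sum_{l,\ r\geqslant-m}
(V_{l,r}-v_{l,r})\MM_m(U)\Big)=B\ot U,\qquad B=S/(p_{l,r}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Necessity follows from Lemma~\ref{lem:expand}. The same lemma shows
that the $V_{l,r}$ with $r<-m$ kill the generator of $\MM_m$, so they
vanish on $\MM_m$. If $Lz^m$ is regular, then \eqref{grquot} gives
$\gr(\MM_m)_L=B\ne0$.
\end{proof}

We say that $L$ has a \emph{simple apparent singularity} if $Lz$ is
regular and the series $L(z^{-1}+\beta)$ is regular for some scalar
$\beta$. When $Lz$ is regular, we have modulo $\Oc$
\[
L(z^{-1}+\beta)\equiv\Big(\di^n+\sum_{l=1}^n\di^{n-l}
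\big({-}v_{l,-1}\di+v_{l,0}+\beta v_{l,-1}\big)\Big)(z^{-1}).
\]
So the second condition is equivalent to the equations
\begin{equation}\label{rec}
v_{1,-1}=1,\qquad v_{l+1,-1}=v_{l,0}+\beta\,v_{l,-1}
\quad(l=1,\dots,n),
\end{equation}
where $v_{n+1,-1}=0$. They imply
\begin{equation}\label{char}
\beta^n+v_{1,0}\beta^{n-1}+\dots+v_{n,0}=0.
\end{equation}

Consider the Weyl module $\VV=\MM_0(\CC^n)$, where $K_0$ acts on
$\CC^n$ by evaluation at $t=0$.

\begin{prop}\label{prop:weyl}
{\rm(i)} The operator $\Lc z$ is regular on $\VV$. There is an
endomorphism $\theta$ of $\VV$ such that the series
$\Lc(z^{-1}-\theta)$ is regular. Thus the $V_{l,r}$ satisfy
\eqref{rec} with $\beta=-\theta$.

{\rm(ii)} If $L$ has a simple apparent singularity, then
$\VV_L\ne0$.
\end{prop}

\begin{proof}
The vector $\xi_n$ generates $\VV$ and is killed by $\kk_1$, so the
first assertion follows from Lemma~\ref{lem:expand}. The vectors
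$\xi'_i=\sum_je_{ij}[-1]\xi_j$ transform under $\gl_n$ like the
$\xi_i$ and are killed by $e_{kl}[r]$ for $r\geqslant2$. By
\eqref{comm},
\[
e_{kl}[1]\,\xi'_i=(n\delta_{il}\xi_k-\delta_{kl}\xi_i)
+(\delta_{kl}\xi_i-n\delta_{il}\xi_k)=0.
\]
Hence $\xi_i\mapsto\xi'_i$ defines an endomorphism $\theta$. Modulo
$\VV[[z]]$ we have
\begin{align*}
\big(\delta_{in}\di+e_{in}(z)\big)\xi_n&\equiv z^{-1}\xi_i,\\
\big(\delta_{in}\di+e_{in}(z)\big)(z^{-1}\xi_n)
&\equiv(1-\delta_{in})z^{-2}\xi_i+z^{-1}e_{in}[-1]\xi_n,\\
\sum_{j<n}A^+_{ij}(z^{-1}\xi_j)
&\equiv-(1-\delta_{in})z^{-2}\xi_i+z^{-1}\sum_{j<n}e_{ij}[-1]\xi_j.
\end{align*}
The last two right hand sides add up to $z^{-1}\theta\xi_i$. Apply
$C_i$ and sum over $i$. The left hand side of the third line
contributes zero by \eqref{cramer}, so \eqref{expand} gives
\[
\Lc(z^{-1})\,\xi_n\equiv\sum_iC_i(z^{-1}\theta\xi_i)
\equiv\theta\,\Lc(1)\,\xi_n.
\]
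This proves (i), because $\xi_n$ is a generator.

For (ii), let $M$ be the quotient of $\VV$ appearing in
\eqref{grquot}, with the scalars taken from $L$. On $M$ the operator
$-\theta$ satisfies equation \eqref{char}. The class of
$\theta^d\xi_i$ in degree $d$ of $B\ot\CC^n$ is
$\sum_j(Y_0^d)_{ij}\ot\xi_j$, where $Y_0=[y_{ij,0}]$. Taking
$[y_{ij}(z)]$ to be a constant nilpotent matrix of rank $n-1$ defines
a character of $B$. So for each $d<n$ this class is nonzero for some
$i$. It follows that \eqref{char} is the minimal equation of $-\theta$
on $M$. The scalar $\beta$ attached to $L$ is one of its roots, whence
$M/(\theta+\beta)M\ne0$. By \eqref{rec}, this module has central
character $L$.
\end{proof}

\section{Sugawara operators with several singular points}
\label{sec:family}

Let $R=\CC[[\ve]]$ and $F=\CC((\ve))$. Put $c_0=0$, choose distinct
nonzero elements $c_1,\dots,c_N\in\ve R$, and set
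\[
w(t)=\prod_{i=1}^N(t-c_i),\qquad q(t)=t\,w(t),\qquad H=R[t,q^{-1}].
\]
Then $H=R[t]\oplus H_-$, where $H_-$ has the basis $t^iq^{-j}$ with
$0\leqslant i\leqslant N$ and $j\geqslant1$. Let $\Res f$ be the sum
of the residues of $f\in H$ at $c_0,\dots,c_N$. It lies in $R$, as one
sees by expanding at infinity. It extends to $R[[t]][q^{-1}]$, since
$R[[t]]$ is the $q$-adic completion of $R[t]$.

Consider the central extension of $\gl_n\ot H$ given by
\[
[x\ot f,y\ot g]=[x,y]\ot fg+(\tr x\tr y-n\tr xy)\Res(f'g).
\]
Put $U=(\CC^n)^{\ot N}$. Let $x\ot f\in\kk_m\ot R$ act on $U\ot R$ by
$\sum_if(c_i)x^{(i)}$, where $x^{(i)}$ acts in the $i$-th factor.
Denote by $\MM$ the induced module, on which the central generator
acts as $1$. By the Poincar\'e--Birkhoff--Witt theorem it is free over
$R$, and
\begin{equation}\label{fibers}
\MM/\ve\MM=\MM_m(U),\qquad
\MM_F:=\MM\ot_RF\cong\MM_m\ot\VV^{\ot N}.
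\end{equation}
In the second formula the modules and tensor products are over $F$.
The Lie algebra acts on the factor numbered $i=0,\dots,N$ through
Laurent expansion at $c_i$. The natural map from $\MM_F$ to this
tensor product is an isomorphism on the associated graded spaces, by
partial fractions.

Let $\{\phi^\alpha\}$ be the basis of $R[t]$ formed by the $t^iq^j$
with $0\leqslant i\leqslant N$ and $j\geqslant0$. Let
$\{\phi_\alpha\}$ be the dual basis of $H_-$ for the pairing
$\Res(fg)$. Define
\[
x(z)_+=\sum_\alpha(x\ot\phi_\alpha)\,\phi^\alpha(z),\qquad
x(z)_-=\sum_\alpha(x\ot\phi^\alpha)\,\phi_\alpha(z).
\]
The first sum converges $q(z)$-adically, and the second is finite on
each vector. A field now means an $R$-linear map from $\MM$ to the
$q(z)$-adic completion of $\MM[z]$ with $q(z)$ inverted. Formulas
\eqref{normal} and \eqref{defL} define fields $V_l(z)$ in this sense.
We obtain operators
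\[
V_l\langle f\rangle=\Res\big(f(z)V_l(z)\big),\qquad f\in H,
\]
on $\MM$. Modulo $\ve$ the construction is the one of Section~2.

\begin{lem}\label{lem:factor}
On $\MM_F$, the expansion of $V_l(z)$ at $c_i$ is
$\sum_rV^{(i)}_{l,r}(z-c_i)^r$, where the superscript refers to the
$i$-th factor in \eqref{fibers}.
\end{lem}

\begin{proof}
The coefficient of $(z-c_i)^k$ in $x(z)_+$ is $x\ot(t-c_i)^{-k-1}$.
Expanding this function of $t$ at all points $c_j$, we find that near
$z=c_i$
\[
x(z)_+=x^{(i)}(z-c_i)_+-X(z),\qquad x(z)_-=x^{(i)}(z-c_i)_-+X(z),
\]
where $X(z)=\sum_{j\ne i}x^{(j)}(z-c_j)_-$. If the expansion of $b(z)$
acts only on the $i$-th factor, then it commutes with $X(z)$, and the
two terms containing $X(z)$ cancel in \eqref{normal}. Induction on the
number of factors in \eqref{defL} finishes the proof.
\end{proof}

Since $\MM$ embeds in $\MM_F$, the $V_l\langle f\rangle$ are commuting
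endomorphisms of $\MM$. The pole bounds of Section~\ref{sec:fixed}
give
\begin{equation}\label{residues}
V_l\langle f\rangle=\sum_{i=1}^Nf(c_i)V^{(i)}_{l,-1}
\qquad\text{for } f\in t^mF[t].
\end{equation}
By these bounds and the Chinese remainder theorem, every
$V^{(i)}_{l,r}$ equals $V_l\langle f\rangle$ for some
$f\in H\ot_RF$. We write $\theta_i$ for the endomorphism $\theta$ of
the $i$-th factor, $1\leqslant i\leqslant N$.

The following lemma will allow us to reduce eigenvectors modulo $\ve$
without losing them.

\begin{lem}\label{lem:separated}
Let $v_1,\dots,v_n\in R[[z]][q^{-1}]$. Let $Q$ be the quotient of
$\MM$ by the images of the operators
\[
V_l\langle f\rangle-\Res(fv_l),\qquad l=1,\dots,n,\quad f\in t^mH_-.
\]
Then $Q$ is torsion-free over $R$, and $\bigcap_k\ve^kQ=0$.
\end{lem}

\begin{proof}
We have $\gr\MM=S_R\ot U$, where $S_R$ is the symmetric algebra of the
free $R$-module $(\gl_n\ot H)/(\kk_m\ot R)$. Let $\Yc$ be the
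$\CC[z]$-module of matrices $Y$ with $Y_{ij}\in\CC[z]$ for $j<n$ and
$Y_{in}\in z^{-m}\CC[z]$. We view $e_{ij}\ot f$ as the linear function
$Y\mapsto\Res(fY_{ij})$. The symbol $\pi_l(f)$ of
$V_l\langle f\rangle$ is then the function $Y\mapsto\Res(f\,p_l(Y))$.

Let $f$ run over the basis $t^{m+i}q^{-j}$ of $t^mH_-$. Modulo $\ve$,
the $\pi_l(f)$ are precisely the $p_{l,r}$ with $r\geqslant-m$. By
Lemma~\ref{lem:regular}, the element $\ve$ followed by finitely many
of the $\pi_l(f)$ is a regular sequence. These elements are
homogeneous and lie in a polynomial ring in finitely many variables
over the local ring $R$, so their order can be changed. Therefore
$\gr Q=B_R\ot U$, where $B_R=S_R/(\pi_l(f))$ is torsion-free over $R$.

In particular, $Q$ is torsion-free. Moreover, the symbol of a nonzero
vector divisible by all powers of $\ve$ would have the same property.
So it remains to show that the $R$-linear functionals on each
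homogeneous component $B_{R,d}$ separate its elements.

The space $T$ of symmetric tensors in $\Yc^{\ot d}$, with the tensor
power taken over $\CC$, is a finitely generated module over
$\Lambda=\CC[z_1,\dots,z_d]^{\mathfrak S_d}$. For
$l\leqslant\min(d,n)$, apply the polarization of $p_l$ to the first
$l$ factors. This gives a homomorphism of finitely generated
$\Lambda$-modules
\[
\Delta_l:T\to z^{-m}\CC[z]\ot\Yc^{\ot(d-l)},
\]
where $z_1,\dots,z_l$ all act as $z$ on the target. Put
$I=\bigcap_l\ker\Delta_l$.

Use a hat for extension of scalars to $F$ followed by completion with
respect to the ideal of $\Lambda\ot F$ generated by the elementary
symmetric functions of $q(z_1),\dots,q(z_d)$. The residue pairing
identifies $\widehat T$ with the full dual space of $S_{R,d}\ot_RF$.
An element $\eta\in\widehat T$ kills $\pi_l(f)S_{R,d-l}$ for all
$f\in t^mH_-$ if and only if $\widehat\Delta_l\eta=0$. Completion is
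exact on finitely generated modules, so the dual of $B_{R,d}\ot_RF$ is
$\widehat I$.

A nonzero element of $B_{R,d}$ thus gives a nonzero continuous
functional on $\widehat I$. It cannot vanish on $I$, whose $F$-span is
dense. As the pairing between $B_{R,d}$ and $I$ takes values in $R$,
the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Conjugating $L$ by an integer power of $z$ does not change $a(L)$. We
are therefore free to use twisting in both parts of the proof.

\subsection{Necessity}

Let $M$ be a nonzero $K_m$-integrable module with central character
$L$. It contains an irreducible representation of $K_m$. Such a
representation factors through the reductive quotient, which is $GL_n$
for $m=0$ and $GL(\CC^n/\CC\xi_n)$ for $m>0$. After twisting it is
polynomial, and hence is a quotient of the $K_m$-module
$U=(\CC^n)^{\ot N}$ for some $N$. This gives a nonzero homomorphism
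$\MM_m(U)\to M$.

Apply the construction of Section~\ref{sec:family} with $c_i=i\ve$ for
$i=1,\dots,N$. Let $\Zc$ be the commutative $R$-algebra of
endomorphisms of $\MM$ generated by the $V_l\langle f\rangle$. By
\eqref{residues}, $V_l\langle f\rangle=0$ for $f\in t^mwR[t]$. So the
coefficients of
\[
P=\Lc\circ z^mw(z)
\]
lie in the $q(z)$-adic completion of $\Zc[z]$. Thus $P$ induces a map
of free $\Zc$-modules
\[
\Phi:w^{-2}\Zc[z]/\Zc[z]\to w^{-n-2}\Zc[z]/\Zc[z],
\]
whose source has rank $2N$.

Extend scalars to the commutative $F$-algebra of endomorphisms of
$\MM_F$ generated by $\Zc$ and the $\theta_i$. By
Lemma~\ref{lem:factor} and Proposition~\ref{prop:weyl}(i), the map
$\Phi$ kills the polar part at $c_i$ of
\[
\frac{(z-c_i)^{-1}-\theta_i}{z^mw(z)},\qquad i=1,\dots,N.
\]
The coefficient of $(z-c_i)^{-2}$ here is a nonzero element of $F$.
These $N$ polar parts, together with the $(z-c_i)^{-1}$, therefore
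form a basis of the source. Hence all minors of $\Phi$ of size $N+1$
vanish. They vanish already in $\Zc$, since $\MM$ embeds in $\MM_F$.

The action on the image of $\MM/\ve\MM$ in $M$ defines a character of
$\Zc$. It sends $\ve$ to $0$ and $P$ to $Lz^{m+N}$. Thus $Lz^{m+N}$ is
regular, and the map $z^{-2N}\Oc/\Oc\to\Kc/\Oc$ which it induces has
rank at most $N$. Its kernel has dimension at least $N$, so
Lemma~\ref{lem:index} gives
\[
N\leqslant m+N-a(L).
\]
This is the required inequality $m\geqslant a(L)$.

\subsection{Deformation of the oper}

For the converse, we deform $L$ so that its pole at the origin has
order at most $m$ and all other singularities are simple apparent
ones.

\begin{lem}\label{lem:deform}
Suppose that $m\geqslant a(L)$. After conjugating $L$ by an integer
power of $z$, one can find $c_1,\dots,c_N$ as in
Section~\ref{sec:family} and an operator
\[
L^\ve=\di^n+\di^{n-1}\circ v^\ve_1+\dots+v^\ve_n,\qquad
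v^\ve_l\in z^{-m}w(z)^{-1}R[[z]],
\]
which reduces to $L$ modulo $\ve$ and has a simple apparent
singularity at each of $c_1,\dots,c_N$.
\end{lem}

\begin{proof}
Let $\Ec=\Dc/\Dc L^\dagger$, and let $s\in\Ec$ be the class of $1$.
Choose $s_0$ by Lemma~\ref{lem:cyclic}. We use coordinates in the
basis $s_0,\dots,\di^{n-1}s_0$ and denote its $\Oc$-span by $\Gamma$.
Then $\di\Gamma\subset z^{-m}\Gamma$. Fix $k$ so large that
$\di^i(z^k\Gamma)\subset z\Gamma$ for $0\leqslant i\leqslant n$.
Multiplying $s$ by a power of $z$ conjugates $L$ by a power of $z$, so
we may assume that $s\in z^k\Gamma$.

Let $b_1,\dots,b_{n^2}$ be the vectors $z^{k+i}\di^js_0$ with
$0\leqslant i,j<n$. By the Leibniz rule, their jets
$(b,\di b,\dots,\di^{n-1}b)$ form a $\Kc$-basis of $\Ec^n$. Introduce
variables $y=(y_0,\dots,y_{n^2})$ and put
\[
s_y=s+y_0s_0+\sum_{j\geqslant1}y_jb_j.
\]
Let $J$ be the matrix with rows $s_y,\dots,\di^{n-1}s_y$. Its entries
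lie in $\Oc[y]$, and modulo $z$ it is the scalar matrix $y_0$. The
coordinates of $\di^ns_y$ lie in $z^{-m}\Oc[y]$. Put $W=\det J$. By
Cramer's rule, the monic operator of order $n$ killing $s_y$ has its
coefficients in $z^{-m}W^{-1}\Oc[y]$. Since $s$ is cyclic, $W$ is
nonzero at $y=0$, and there this operator is $L^\dagger$.

We claim that $W$ is square-free in $\CC[[y,z]]$. Suppose that
$g^2$ divides $W$, with $g$ prime. As $W\equiv y_0^n$ modulo $z$, the
element $z$ is invertible in the localization at $(g)$. By the choice
of the $b_j$, this local ring has derivations $D_{ab}$, which are
$\Kc$-linear combinations of the $\di/\di y_j$, such that
$D_{ab}J_{cd}=\delta_{ac}\delta_{bd}$. Let $\rho\geqslant1$ be the
corank of $J$ modulo $g$.

If $\rho=1$, then some cofactor $D_{ab}W$ is a unit. This is
impossible when $g^2$ divides $W$. If $\rho\geqslant2$, choose an
invertible submatrix of size $n-\rho$. The entries of its Schur
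complement have the form $gu_{cd}$, and
$D_{ab}(gu_{cd})=\delta_{ac}\delta_{bd}$ for indices outside that
submatrix. But $D_{ab}(gu_{cd})\equiv u_{cd}D_{ab}g$ modulo $g$. The
identity matrix of size $\rho^2$ would then have rank at most one.
This proves the claim.

By Weierstrass preparation, $W$ is a unit times a distinguished
polynomial $w\in\CC[[y]][z]$, of some degree $N$. By the claim, its
discriminant is nonzero. Substitute for the $y_j$ elements of $\ve R$
such that $y_0$ and the discriminant remain nonzero. After replacing
$\ve$ by one of its roots, Puiseux's theorem gives
$w=\prod_{i=1}^N(z-c_i)$ with distinct nonzero $c_i\in\ve R$. Define
$L^\ve$ by letting $(L^\ve)^\dagger$ be the monic operator killing the
specialized vector $s_y$. It has the stated form and reduces to $L$.

Fix $c=c_i$ with $i\geqslant1$ and expand everything in $F((z-c))$.
The connection matrix of $\Ec$ has no pole at $c$, so there is a
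horizontal basis over $F[[z-c]]$. The coordinates $f_1,\dots,f_n$ of
$s_y$ in this basis are power series killed by $(L^\ve)^\dagger$.
Their Wronskian has a simple zero at $c$. After a constant change of
basis, their orders are therefore $0,1,\dots,n-2,n$. By the classical
formula for solutions of the adjoint equation, $L^\ve$ kills
\[
\operatorname{Wr}(f_1,\dots,f_{n-1})/\operatorname{Wr}(f_1,\dots,f_n).
\]
This series is a nonzero multiple of $(z-c)^{-1}+\beta+O(z-c)$ for
some $\beta\in F$. Since $L^\ve\circ(z-c)$ is regular at $c$, so is
the series $L^\ve\big((z-c)^{-1}+\beta\big)$.
\end{proof}

\subsection{Sufficiency}

Suppose that $m\geqslant a(L)$, and take $L^\ve$ from
Lemma~\ref{lem:deform}. Let $Q$ be the module of
Lemma~\ref{lem:separated} for the series $v^\ve_l$, and put
$Q_F=Q\ot_RF$. The operators $V_l\langle f\rangle$ and $\theta_i$ act
on $Q_F$. Let $\mathcal B$ be the commutative $F$-algebra of
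endomorphisms of $Q_F$ which they generate.

We first show that $\mathcal B$ is finite-dimensional. We have
$H=t^mH_-\oplus t^mR[t]$. By the definition of $Q$ and by
\eqref{residues}, each $V_l\langle f\rangle$ acts on $Q_F$ as an
$F$-linear combination of $1$ and
$V^{(1)}_{l,-1},\dots,V^{(N)}_{l,-1}$. This applies in particular to
the $V^{(i)}_{l,0}$. Induction on $l$ in the relations \eqref{rec} now
gives, for $1\leqslant i\leqslant N$,
\[
V^{(i)}_{l,-1}=(-\theta_i)^{l-1}
+\big(\text{a polynomial in $\theta_1,\dots,\theta_N$ of degree
less than $l-1$}\big).
\]
The last relation in \eqref{rec} then expresses each $\theta_i^n$ as a
polynomial of total degree less than $n$. Hence $\mathcal B$ is
generated by the $\theta_i$, and $\dim_F\mathcal B\leqslant n^N$.

Let $\mathcal I\subset\mathcal B$ be the ideal generated by all
operators
\begin{equation}\label{allf}
V_l\langle f\rangle-\Res(fv^\ve_l),\qquad l=1,\dots,n,\quad f\in H.
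\end{equation}
If $L_i$ denotes the expansion of $L^\ve$ at $c_i$, then by
Lemma~\ref{lem:factor}
\[
Q_F/\mathcal IQ_F\cong(\MM_m)_{L_0}\ot\VV_{L_1}\ot\dots\ot\VV_{L_N}.
\]
Since $w(0)\ne0$, the operator $L_0z^m$ is regular over $F$. So the
first factor is nonzero by Theorem~\ref{thm:fixed}. The other factors
are nonzero by Proposition~\ref{prop:weyl}(ii). Thus $\mathcal I$ is a
proper ideal of a finite-dimensional commutative algebra, and so it
has a nonzero annihilator. As $\mathcal B$ acts faithfully, some
nonzero vector $u\in Q_F$ is killed by all operators \eqref{allf}.

By Lemma~\ref{lem:separated}, $Q$ embeds in $Q_F$, and after
multiplying $u$ by a power of $\ve$ we have $u\in Q$ and
$u\notin\ve Q$. The image of $u$ in $Q/\ve Q$ generates a nonzero
module with central character $L$. This module is a subquotient of
$\MM_m(U)$, so it is $K_m$-integrable. This completes the proof of
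Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{BD} A. Beilinson and V. Drinfeld, \emph{Chiral algebras},
Amer. Math. Soc. Colloq. Publ. 51, Providence, RI, 2004.

\bibitem{Ca} L. Casarin, \emph{A Feigin--Frenkel theorem with $n$
singularities}, arXiv preprint.

\bibitem{Cas} W. Casselman, \emph{On some results of Atkin and
Lehner}, Math. Ann. 201 (1973), 301--314.

\bibitem{CK} T.-H. Chen and M. Kamgarpour, \emph{Preservation of depth
in the local geometric Langlands correspondence}, Trans. Amer. Math.
Soc. 369 (2017), 1345--1364.

\bibitem{CF} A. Chervov and G. Falqui, \emph{Manin matrices and
Talalaev's formula}, J. Phys. A 41 (2008), 194006.

\bibitem{CM} A. V. Chervov and A. I. Molev, \emph{On higher order
Sugawara operators}, Int. Math. Res. Not. (2009), 1612--1635.

\bibitem{EF} D. Eisenbud and E. Frenkel, Appendix to: M. Musta\c{t}\u{a},
\emph{Jet schemes of locally complete intersection canonical
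singularities}, Invent. Math. 145 (2001), 397--424.

\bibitem{FF} B. Feigin and E. Frenkel, \emph{Affine Kac--Moody
algebras at the critical level and Gelfand--Dikii algebras}, Int. J.
Mod. Phys. A 7, Suppl. 1A (1992), 197--215.

\bibitem{FLMM} G. Fortuna, D. Lombardo, A. Maffei and V. Melani,
\emph{Local opers with two singularities: the case of
$\mathfrak{sl}(2)$}, Comm. Math. Phys. 394 (2022), 1303--1360.

\bibitem{FG1} E. Frenkel and D. Gaitsgory, \emph{Local geometric
Langlands correspondence and affine Kac--Moody algebras}, in:
Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser,
2006, 69--260.

\bibitem{FG2} E. Frenkel and D. Gaitsgory, \emph{Weyl modules and
opers without monodromy}, in: Arithmetic and geometry around
quantization, Progr. Math. 279, Birkh\"auser, 2010, 101--121.

\bibitem{JPS} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika,
\emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math.
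Ann. 256 (1981), 199--214.

\bibitem{Kam} M. Kamgarpour, \emph{On the notion of conductor in the
local geometric Langlands correspondence}, Canad. J. Math. 69 (2017),
107--129.

\bibitem{Kn} A. Knutson, \emph{Frobenius splitting, point-counting,
and degeneration}, arXiv:0911.4941.

\bibitem{Mal} B. Malgrange, \emph{Sur les points singuliers des
\'equations diff\'erentielles}, Enseign. Math. 20 (1974), 147--176.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Schubert
calculus and representations of the general linear group}, J. Amer.
Math. Soc. 22 (2009), 909--940.

\bibitem{PS} M. van der Put and M. F. Singer, \emph{Galois theory of
linear differential equations}, Grundlehren Math. Wiss. 328, Springer,
2003.

\end{thebibliography}

\end{document}
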